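\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{teo}{Theorem}
\renewcommand{\theteo}{\Alph{teo}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\vol}{vol}

\title{The Birkhoff invariant via min-max widths of hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define a min-max width for closed submanifolds, extending the width of embedded circles, and prove that the Birkhoff invariant of a Riemannian $n$-sphere is at least twice the width of each of its closed hypersurfaces. The case $n=2$ is due to Ambrozio, Miranda and Montezuma. Among Zoll spheres of any dimension, we show that this lower bound is optimal only for the round metric, which is new also for $n=2$. The proof extends the Berger--Kazdan theorem to Zoll spheres that satisfy the Blaschke condition only on a topologically large closed set. We also show that the supremum of the widths of circles in a closed manifold is comparable to a min-max value for the diameter.
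\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The width of a convex plane curve can be found by letting two points start together, travel around opposite sides of the curve and meet again, while staying as close to each other as possible. Ambrozio, Montezuma and Santos \cite{AMS} used this procedure to define the min-max width $\cS_g(\gamma)$ of an embedded circle in a Riemannian manifold. The main theorem of Ambrozio, Miranda and Montezuma \cite[Theorem A]{AMM} compares it with the Birkhoff invariant of a two-sphere:
\begin{equation}\label{old}
w_B(\Sp^2,g)\ge 2\,\cS_g(\gamma)\quad\text{for every embedded circle }\gamma.
\end{equation}
Our goal is to extend \eqref{old} to all dimensions and to decide which Zoll spheres make it optimal.

Let $\Sp^n_0\subset\R^{n-1}\times\R^2$ be the unit sphere, $n\ge2$. For $|y|\le1$ let $c_y$ be the circle $\Sp^n_0\cap(\{y\}\times\R^2)$. The Birkhoff invariant is
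\[
w_B(\Sp^n,g)=\inf_F\,\sup_y L_g(F\circ c_y),
\]
where $F:\Sp^n_0\to\Sp^n$ runs over the continuous maps of degree one for which the curves $F\circ c_y$ are piecewise smooth. It is the length of a non-constant closed geodesic \cite{Bir,Cro}. See \cite{DH} for recent estimates on convex hypersurfaces.

Let $\Sigma$ be a closed connected $k$-dimensional submanifold of $(M,g)$. We sweep it out by pairs $\{\phi(x),\phi(\tau x)\}_{x\in P}$, where $\tau$ is a reflection of a closed connected $k$-manifold $P$ and $\phi:P\to\Sigma$ has odd degree (Definition \ref{def}). The min-max width of $\Sigma$ is
\[
\cS_g(\Sigma)=\inf_{(P,\tau,\phi)}\ \max_{x\in P}\,d_g(\phi(x),\phi(\tau x)).
\]
For circles this is the width of \cite{AMS}. For convex hypersurfaces of Euclidean space it is the classical width (Example \ref{euclid}). Montezuma and Ribeiro \cite{MR1,MR2} study a width of two-spheres based on another class of sweepouts.

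A third invariant lies between these two. A \emph{$k$-parameter slicing} of a closed connected $n$-manifold $M$ consists of a closed $n$-manifold $N$ and continuous maps $F:N\to M$ and $h:N\to\R^k$, with $F$ of odd degree. Put
\[
\cD_k(M,g)=\inf_{(N,F,h)}\ \sup_{y\in\R^k}\diam F(h^{-1}(y)).
\]
We call a metric \emph{Zoll} if all its unit speed geodesics are periodic with the same least period. They are not required to be simple.

\begin{teo}\label{A}
For every Riemannian sphere $(\Sp^n,g)$, $n\ge2$,
\[
w_B(\Sp^n,g)\ \ge\ 2\,\cD_{n-1}(\Sp^n,g)\ \ge\ 2\sup_\Sigma\cS_g(\Sigma),
\]
where $\Sigma$ runs over the closed connected hypersurfaces. If $g$ is round, both inequalities are equalities. If $g$ is Zoll and not round, the first inequality is strict.
\end{teo}

In particular, a Zoll sphere satisfies $w_B=2\sup_\Sigma\cS_g(\Sigma)$ if and only if it is round. For $n=2$ this was known under either of two extra assumptions: that the supremum is attained by a geodesic \cite[Theorem D]{AMM}, or that $g$ is rotationally symmetric \cite[Corollary 6.4]{AMM}. Outside the Zoll class, equality does not force roundness (Example \ref{cyl}).

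The second inequality holds for every topology and codimension.

\begin{teo}\label{B}
Let $(M^n,g)$ be closed and connected, and let $1\le k\le n$. Then $\cD_k(M,g)\ge\cS_g(\Sigma)$ for every closed connected $k$-dimensional submanifold $\Sigma$. The same holds for continuous maps from closed connected $k$-manifolds to $M$.
\end{teo}

For $k=1$, the corresponding bounds for Birkhoff sweepouts of $\Sp^2$ and for slicings with $F=\mathrm{id}$ follow from Theorems 4.1 and 5.2 of \cite{AMM}.

Inequality \eqref{old} cannot be reversed up to a constant, since Liokumovich \cite{Lio} constructed two-spheres with $w_B/\diam$ arbitrarily large. The next result shows that this loss comes from the passage from length to diameter.

\begin{teo}\label{C}
Let $(M^n,g)$ be closed and connected, $n\ge2$, and let $S$ be the supremum of the widths of its embedded circles. Then
\[
S\le\cD_1(M,g)\le4S.
\]
The constant $4$ can be replaced by $2$ if $n\ge3$, or if all closed curves are allowed in the definition of $S$.
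\end{teo}

We do not know whether these two constants are optimal.

Most of our work goes into the last assertion of Theorem \ref{A}. Consider a Zoll sphere with geodesics of length $2\pi$. Let $\cB$ be the set of points $p$ for which some point $\hat p$ satisfies $d_g(p,\hat p)=\pi$. Adelstein and Schmidt \cite{AS} proved that all geodesics from such a point $p$ meet at $\hat p$, so that $p\mapsto\hat p$ is an involution of $\cB$. They deduced that $g$ is round if the isometrically embedded closed geodesics cover the sphere, or if those in some totally geodesic hypersurface cover that hypersurface. The first case reduces to the theorem of Berger, Kazdan, Weinstein and Yang \cite{Bes,Wei,Yan}. The second, like \cite[Theorem D]{AMM}, reduces to a theorem of Bangert \cite{Ban}. We need a criterion that assumes no regularity of $\cB$.

\begin{teo}\label{D}
Let $(\Sp^n,g)$, $n\ge2$, be a Zoll sphere with geodesics of length $2\pi$. If $g$ is not round, there is a continuous map $h:\cB\to\Sp^{n-2}_0$ such that $h(\hat p)=-h(p)$ for all $p\in\cB$.
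\end{teo}

For instance, by the Borsuk--Ulam theorem, $g$ is round as soon as $\cB$ contains an invariant topological $(n-1)$-sphere.

Theorem \ref{B} rests on a version, in any dimension, of the mountain climbing theorem used in \cite[Theorem 3.1]{AMM}. The underlying ideas are known. The parity count starting at an extreme point of the image, and the pull-back by a map of odd degree, appear in the work of Akopyan, Karasev and Volovikov \cite{AKV}; see also Calegari \cite{Cal}. Shirokov, Malyutin and Volkova \cite{SMV} have a closely related higher-dimensional mountain climbing lemma.

For Theorem \ref{D}, we show that if $h$ does not exist, then $\cB$ splits the sphere into two open sets, which the geodesic flow exchanges in time $\pi$. We then run the volume argument of Berger and Kazdan \cite[Appendices D and E]{Bes} on one of these sets. Working on half of the sphere is suggested by \cite{Ban}. The new step is to splice together the Jacobi fields of the two halves of each geodesic, at a possibly infinite set of times.

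Section 2 contains the definitions. Sections 3 and 4 construct sweepouts and prove Theorem \ref{B} and the inequalities of Theorem \ref{A}. Theorem \ref{C} is proved in Section 5, and the rigidity statements in Section 6. Section 7 gives two examples.

\section{Definitions and preliminary results}

Manifolds and metrics are smooth, and geodesics have unit speed. We write $d=d_g$. A \emph{reflection} of a closed connected manifold is a smooth involution whose fixed set is a non-empty hypersurface.

\begin{definition}\label{def}
Let $\Sigma$ be a closed connected $k$-manifold, $k\geq1$. A \emph{sweepout} of $\Sigma$ is a triple $(P,\tau,\phi)$, where $P$ is a closed connected $k$-manifold, $\tau$ is a reflection of $P$, and $\phi:P\to\Sigma$ is continuous of degree $1$ modulo $2$. The \emph{width} of a continuous map $\iota:\Sigma\to M$ is
\[
\cS_g(\iota)=\inf_{(P,\tau,\phi)}\ \max_{x\in P}\,d\bigl(\iota\phi(x),\iota\phi(\tau x)\bigr).
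\]
When $\iota$ is an inclusion we write $\cS_g(\Sigma)$.
\end{definition}

By the triangle inequality,
\begin{equation}\label{cont}
|\cS_g(\iota)-\cS_g(\iota')|\le2\max_{x\in\Sigma}d(\iota(x),\iota'(x)).
\end{equation}

\begin{prop}
For embedded circles, Definition \ref{def} gives the width of \cite{AMS,AMM}.
\end{prop}

\begin{proof}
Identify the circle with $\R/\Z$. A sweepout in the sense of those papers is a pair of paths $p_t,q_t$, $t\in[0,1]$, with lifts whose difference $u=\tilde q-\tilde p$ takes values in $[0,1]$ and satisfies $u(0)=0$, $u(1)=1$.

In our definition $P$ is a circle, made of two arcs exchanged by $\tau$. Restrict $\phi$ and $\phi\circ\tau$ to one arc. Our sweepouts then become the pairs of paths with $u(0)=0$ and $u(1)$ an odd integer, so they include the previous ones.

Conversely, given such a pair, exchange $p$ and $q$ if necessary so that $u(1)\ge1$. Let $t_1$ be the first time with $u=1$, and $t_0$ the last earlier time with $u=0$. The restriction to $[t_0,t_1]$ is a sweepout of the first kind.
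\end{proof}

Our lower bounds for widths come from the next lemma.

\begin{lem}\label{anti}
Let $\nu:\Sigma\to\Sp^k_0$ have odd degree. Every sweepout of $\Sigma$ contains a pair $\{p,q\}$ with $\nu(p)=-\nu(q)$. In particular, every continuous $\iota:\Sp^k_0\to M$ satisfies
\[
\cS_g(\iota)\ge\min_x d(\iota(x),\iota(-x)).
\]
\end{lem}

\begin{proof}
Put $\psi=\nu\circ\phi$ and suppose that $\psi+\psi\circ\tau$ never vanishes. Normalizing $\psi+s\,\psi\circ\tau$, $s\in[0,1]$, gives a homotopy from $\psi$ to a map that factors through $P/\tau$. This quotient is a connected $k$-manifold with non-empty boundary, so $H_k(P/\tau;\Z_2)=0$. Hence $\psi$ has even degree, a contradiction.
\end{proof}

\section{Sweepouts by pairs of points induced by maps to $\R^k$}

\begin{thm}\label{climb}
Let $Q$ be a closed connected $k$-manifold, let $h:Q\to\R^k$ be continuous, and let $\eta>0$. There is a sweepout $(P,\tau,\phi)$ of $Q$ such that $|h(\phi(x))-h(\phi(\tau x))|<\eta$ for all $x\in P$.
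\end{thm}

\begin{proof}
It suffices to find maps uniformly close to $h$ for which some sweepout satisfies $h\circ\phi=h\circ\phi\circ\tau$.

\emph{Step 1.} We may assume that $h$ is smooth and has the following properties:
\begin{itemize}
\item[(i)] its first coordinate $h_1$ has a unique point of global minimum, which is non-degenerate;
\item[(ii)] some regular value of $h$ has exactly two preimages.
\end{itemize}
Indeed, translate $h$ so that it vanishes at a minimum point of $h_1$, and approximate it by a smooth map with $h_1\ge0$. Take coordinates $z$, $|z|<3$, on a very small neighborhood of that point. With a cutoff function equal to $1$ on $|z|\le2$, interpolate between $h$ and
\[
z\mapsto\epsilon\,(|z|^2-1,z_2,\dots,z_k),
\]
for small $\epsilon>0$. The new $h_1$ is negative only on $|z|<1$. So (i) holds, and (ii) holds for the value $(-3\epsilon/4,0,\dots,0)$. Both properties persist under $C^2$-small perturbations.

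\emph{Step 2.} Embed $Q$ in some $\R^q$ and extend $h$ smoothly to $\R^q$. Let $\hat Q\subset Q\times Q\times\mathbb{RP}^{q-1}$ be the real blow-up of $Q\times Q$ along the diagonal. It is the closed $2k$-manifold formed by the triples $(x,y,\ell)$ with $0\ne x-y\in\ell$, together with the hypersurface
\[
E=\{(x,x,\ell):\ell\subset T_xQ\}.
\]
The involution $\tau(x,y,\ell)=(y,x,\ell)$ has fixed set $E$.

Consider the vector bundle of rank $k$ over $\hat Q$ with fibers $\operatorname{Hom}(\ell,\R^k)$, and its smooth $\tau$-invariant section
\[
\delta h(x,y,\ell)=\int_0^1dh_{tx+(1-t)y}\big|_\ell\,dt .
\]
This linear map sends $x-y$ to $h(x)-h(y)$. So off $E$ the section vanishes exactly when $h(x)=h(y)$. On $E$ it vanishes exactly when $\ell\subset\ker dh_x$.

For linear $L:\R^q\to\R^k$ we have $\delta(h+L)=\delta h+L|_\ell$, and $L\mapsto L|_\ell$ is onto. By parametric transversality, after adding a small $L$ to $h$, both $\delta h$ and $\delta h|_E$ are transverse to the zero section. The zero set $Z$ is then a closed $\tau$-invariant $k$-manifold, and $Z\cap E$ is a hypersurface of $Z$ or is empty.

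\emph{Step 3.} Define $\phi:Z\to Q$ by $\phi(x,y,\ell)=x$, so that $h\circ\phi=h\circ\phi\circ\tau$. Let $x_1,x_2$ be the two points in (ii). Since $dh$ is invertible at both, $\phi^{-1}(x_1)$ is the single point $\zeta$ lying over $(x_1,x_2)$, and $\phi$ is a local diffeomorphism at $\zeta$. Likewise $\phi^{-1}(x_2)=\{\tau\zeta\}$.

Let $P$ be the component of $Z$ containing $\zeta$. Then $\phi|_P$ has odd degree, and so it is onto. Since it attains $x_2$, we get $\tau\zeta\in P$, and hence $\tau P=P$. It also attains the minimum point $x_0$ of $h_1$. By (i), every point of $\phi^{-1}(x_0)$ lies in $E$. Thus $P\cap E\ne\emptyset$, and $\tau|_P$ is a reflection.
\end{proof}

\section{Sweepouts by pairs of points induced by slicings}

\begin{proof}[Proof of Theorem \ref{B}]
Let $\iota:\Sigma\to M$ be the given map. By \eqref{cont} we may take it smooth. Let $(N,F,h)$ be a $k$-parameter slicing whose slices have diameter at most $D$, and let $\varepsilon>0$. By compactness of $N\times N$ there is $\eta>0$ such that
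\begin{equation}\label{eta}
|h(a)-h(b)|<\eta\quad\Longrightarrow\quad d(F(a),F(b))<D+\varepsilon .
\end{equation}

Choose a smooth map $F'$ that is homotopic to $F$, within distance $\varepsilon$ of $F$, and transverse to $\iota$. Then
\[
Q'=\{(a,x)\in N\times\Sigma:F'(a)=\iota(x)\}
\]
is a closed $k$-manifold. Denote its projections by $\mathrm{pr}_N$ and $\mathrm{pr}_\Sigma$.

Let $x$ be a regular value of $\mathrm{pr}_\Sigma$. At each $(a,x)\in Q'$, the image of $d\iota_x$ lies in that of $dF'_a$. By transversality, $dF'_a$ is onto. So $\iota(x)$ is a regular value of $F'$ and has an odd number of preimages. Therefore $\mathrm{pr}_\Sigma$ has odd degree on some component $Q$ of $Q'$.

Apply Theorem \ref{climb} to $h\circ\mathrm{pr}_N:Q\to\R^k$, obtaining $(P,\tau,\phi)$. Then $(P,\tau,\mathrm{pr}_\Sigma\circ\phi)$ is a sweepout of $\Sigma$. The map $\iota$ sends each of its pairs to a pair $\{F'(a),F'(b)\}$ with $|h(a)-h(b)|<\eta$. By \eqref{eta}, $\cS_g(\iota)\le D+3\varepsilon$. Now let $\varepsilon\to0$.
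\end{proof}

\begin{proof}[Proof of Theorem \ref{A}, except for its last assertion]
A map $F$ admissible for $w_B$, together with the projection $\Sp^n_0\to\R^{n-1}$, is an $(n-1)$-parameter slicing. Its slices are closed curves, and the diameter of a closed curve is at most half its length. This gives the first inequality, and Theorem \ref{B} gives the second.

On the unit sphere, the choice $F=\mathrm{id}$ shows that $w_B\le2\pi$. The equator has width at least $\pi$ by Lemma \ref{anti}. So both inequalities are equalities.
\end{proof}

\section{A reverse inequality}

The first argument below adapts to closed manifolds the use of geodesic triangles in \cite[Section 5]{AMM}. The second uses comparability graphs, which play a similar role in the work of Dragan and K\"ohler \cite{DK} on the path-length of graphs.

\begin{proof}[Proof of Theorem \ref{C}]
The lower bound is Theorem \ref{B}. For the upper bounds we construct slicings with $N=M$ and $F=\mathrm{id}$.

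\emph{The constant $4$.} Fix $r>S$. Every triangle with minimizing sides has a vertex at distance at most $r$ from the opposite side. Suppose not. Then the triangle is a simple closed curve, because two minimizing segments from a point that meet again either are nested or meet at an endpoint. By \cite[Proposition 2.5]{AMM}, a simple triangle whose vertices are all farther than $r$ from the opposite sides can be rounded to an embedded circle of width greater than $r$. This contradicts $r>S$.

Let $\sigma:[0,l]\to M$ be a minimizing geodesic from $a$ to $b$ with $l=\diam M$, and put $h=d(a,\cdot)$. The level sets $h^{-1}(t)$ with $t\le2r$ have diameter at most $4r$. Now let $h(x)=t>2r$, and consider a triangle $abx$ having $\sigma$ as a side. There are three cases.
\begin{itemize}
\item If $d(x,\sigma(t'))\le r$ for some $t'$, then $|t-t'|\le r$, so $d(x,\sigma(t))\le2r$.
\item If $d(z,b)\le r$ for some $z$ on the side $ax$, then $d(a,z)\ge l-r$. Hence $d(x,\sigma(t))\le(t-l+r)+r+(l-t)=2r$.
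\item If $d(z,a)\le r$ for some $z$ on the side $bx$, then $d(b,z)\ge l-r$. Hence $d(z,x)\le r$ and $t\le2r$, which was excluded.
\end{itemize}
So every level set has diameter at most $4r$. Let $r\to S$.

\emph{The constant $2$.} Let $S'$ be the supremum of the widths of all continuous closed curves. If $n\ge3$, these curves are uniform limits of embeddings, so $S'=S$ by \eqref{cont}. Fix $r>S'$ and let $\Omega=\{(x,y):d(x,y)>r\}$.

No path in $\Omega$ joins a pair $(x,y)$ to $(y,x)$. Otherwise, concatenating its two coordinates would give a closed curve $\iota$ with $d(\iota(z),\iota(-z))>r$ for all $z$, contrary to Lemma \ref{anti}. So the exchange of coordinates groups the components of $\Omega$ in pairs. Select one component from each pair, and write $x\to y$ if $(x,y)$ lies in a selected component.

Let $0<\varepsilon<r$, and let $V\subset M$ be a finite set whose open $\varepsilon$-balls cover $M$. Join two points of $V$ by an edge if their distance exceeds $2r$. The relation $\to$ orients this graph. If $x\to y\to z$ are edges, then $xz$ is an edge. Indeed, if $d(x,z)\le2r$, a minimizing segment from $x$ to $z$ stays at distance greater than $r$ from $y$, which forces $z\to y$.

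Ghouila-Houri \cite{GH} proved that a finite graph with such an orientation admits a strict partial order $\prec$ whose comparable pairs are exactly the edges. Choose $f:V\to\R$ strictly increasing for $\prec$, and a partition of unity $(\chi_v)_{v\in V}$ subordinate to the $\varepsilon$-balls. Put $h=\sum_vf(v)\chi_v$.

Suppose $d(x,y)>2r+2\varepsilon$. Let $V_x=\{v:\chi_v(x)>0\}$, and define $V_y$ likewise. Each point of $V_x$ is comparable with each point of $V_y$. No two points of $V_x$ are comparable, and the same holds in $V_y$. By transitivity, all comparisons between $V_x$ and $V_y$ go in the same direction, so $h(x)\ne h(y)$. Thus $\cD_1\le2r+2\varepsilon$. Let $\varepsilon\to0$ and $r\to S'$.
\end{proof}

\section{Rigidity results for Zoll spheres}

In this section $M=(\Sp^n,g)$ is Zoll with geodesics of length $2\pi$, and $m=n-1\geq1$. Any two points lie on a closed geodesic, so $\diam M\le\pi$. We use two published results.
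\begin{itemize}
\item[(Z1)] If $d(p,q)=\pi$, then every geodesic leaving $p$ is at $q$ at time $\pi$ \cite[Proposition 3.1]{AS}.
\item[(Z2)] $\vol M=\vol\Sp^n_0$. This is due to Weinstein \cite{Wei} for even $n$ and to Yang \cite{Yan} for odd $n$.
\end{itemize}
Theorem \ref{D} is trivial if $\cB$ is empty, so we assume $\cB\ne\emptyset$ until its proof is complete. A map from a space with an involution to a sphere is called \emph{odd} if it takes the involution to the antipodal map.

\subsection{The complement of $\cB$}

The set $\cB$ is compact. By (Z1), $p\mapsto\hat p$ is a well-defined continuous involution of $\cB$, and the cut locus of $p\in\cB$ is $\Cut(p)=\{\hat p\}$. The relation $y\in\Cut(x)$ is closed and symmetric. Hence
\begin{equation}\label{cutB}
\Cut(x)\cap\cB=\emptyset\quad\text{for }x\notin\cB.
\end{equation}
The complement of $\Cut(x)$ in the sphere is an open $n$-cell. By Alexander duality, $\Cut(x)$ has the \v Cech cohomology of a point, with any coefficients. In particular it is connected.

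Let $\Phi$ be the time-$\pi$ map of the geodesic flow on the unit tangent bundle $T^1M$. It is an involution, and it preserves $T^1M|_\cB$ by (Z1). So it permutes the components of the complement of that set. These components are the sets $T^1U$, where $U$ is a component of $M\setminus\cB$. Define $\hat U$ by $\Phi(T^1U)=T^1\hat U$.

\begin{lem}\label{cut}
Let $x\in U$. If a geodesic $\gamma$ with $\gamma(0)=x$ and cut time $c$ meets $\cB$, then $\gamma([c,\pi])\subset\hat U$. Moreover $\Cut(x)\subset\hat U$.
\end{lem}

\begin{proof}
The set $\gamma^{-1}(\cB)$ is $\pi$-periodic, so its largest negative element $a$ lies in $(-\pi,0)$. The segment $\gamma|_{[a,a+\pi]}$ is minimizing, so $c\ge a+\pi$. Equality is excluded by \eqref{cutB}. For $t\in(a+\pi,\pi]$ we have $\gamma(t-\pi)\in U$, and hence $\gamma(t)\in\hat U$. This proves the first claim.

Some geodesic from $x$ meets $\cB$, and its cut time is at most $\pi$. So $\Cut(x)$ meets $\hat U$. As it is connected and avoids $\cB$, it lies in $\hat U$.
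\end{proof}

The next lemma is standard obstruction theory.

\begin{lem}\label{obs}
Let $Y\subset\R^{n+1}\times\R^{n+1}$ be compact, disjoint from the diagonal and invariant under the exchange of factors. Suppose that $\check H^j(Y;G)=0$ for all $j\ge m$ and all abelian groups $G$. Then there is a continuous odd map $Y\to\Sp^{m-1}_0$.
\end{lem}

\begin{proof}
Write $Y$ as the intersection of a decreasing sequence of invariant compact polyhedra $Y_i$ that avoid the diagonal. For a $\Z[\Z_2]$-module $G$, put
\[
\mathcal H^j(G)=\varinjlim H^j(Y_i/\Z_2;G),
\]
with local coefficients. Let $G_0=\Z[\Z_2]\otimes_\Z G$, and let $G_1$ be the kernel of the natural surjection $G_0\to G$. For $j\ge m$ we have $\mathcal H^j(G_0)=\check H^j(Y;G)=0$. By the long exact sequence, $\mathcal H^j(G)$ injects into $\mathcal H^{j+1}(G_1)$. All these groups vanish for $j>2n+2$. Descending induction gives $\mathcal H^j(G)=0$ for all $j\ge m$ and all modules $G$.

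If $m=1$, the class of the double cover in $H^1(Y_i/\Z_2;\Z_2)$ vanishes for some $i$. This gives an odd map to $\{\pm1\}$.

If $m\ge2$, odd maps are sections of the associated bundle over $Y_i/\Z_2$, whose fiber $\Sp_0^{m-1}$ is a simple space. A section exists over the $(m-1)$-skeleton. Suppose one exists over the $(j-1)$-skeleton, with $j\ge m$. Its obstruction class in $H^j(Y_i/\Z_2;\pi_{j-1}(\Sp_0^{m-1}))$ restricts to zero on $Y_{i'}/\Z_2$ for some $i'\geq i$. Pull the section back by a cellular approximation of the inclusion. After a change on the $(j-1)$-cells, it extends over the $j$-skeleton of $Y_{i'}/\Z_2$. When $j$ reaches $2n+2$ we have a global section.
\end{proof}

\begin{prop}\label{sep}
If $\hat U=U$ for some component $U$ of $M\setminus\cB$, then there is a continuous odd map $\cB\to\Sp^{n-2}_0$.
\end{prop}

\begin{proof}
Consider the compact set
\[
Y=\{(x,y):x\in M\setminus U,\ y\in\Cut(x)\}.
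\]
If $(x,y)\in Y$ had $y\in U$, then Lemma \ref{cut} would give $x\in\Cut(y)\subset\hat U=U$. So $Y$ is invariant under the exchange of factors. It also avoids the diagonal.

The projection $Y\to M\setminus U$ is onto, and its fibers have the \v Cech cohomology of a point. By the Vietoris--Begle theorem and Alexander duality \cite[Chapter 6]{Spa},
\[
\check H^j(Y;G)\cong\check H^j(M\setminus U;G)\cong\tilde H_{n-1-j}(U;G)=0\qquad(j\ge n-1),
\]
since $U$ is non-empty and connected. Lemma \ref{obs} gives an odd map on $Y$. Compose it with $p\mapsto(p,\hat p)$.
\end{proof}

\subsection{A volume identity}

In this subsection and the next, assume that $\hat U\ne U$ for every component $U$ of $M\setminus\cB$. Then every geodesic meets $\cB$, since otherwise it would lie both in some $U$ and in $\hat U$.

Select one component from each pair $\{U,\hat U\}$. Let $M_+$ be the union of the selected components, and $M_-$ the union of the others. Define
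\[
\rho=2\ \text{ on }M_+,\qquad\rho=1\ \text{ on }\cB,\qquad\rho=0\ \text{ on }M_-.
\]
Along every geodesic,
\begin{equation}\label{rho}
\rho(\gamma(t))+\rho(\gamma(t+\pi))=2 .
\end{equation}
Since $\Phi$ preserves the Liouville measure $dv$, it follows that $\int_M\rho=\vol M$.

For $v\in T^1M$, write the normal Jacobi equation along $\gamma_v$ in a parallel orthonormal frame. Let $A_s$ be its $m\times m$ matrix solution with $A_s(s)=0$ and $A_s'(s)=\mathrm{Id}$, and put $j_v(s,t)=|\det A_s(t)|$. As the flow is periodic, $j_v$ is $2\pi$-periodic in each variable. Set
\[
I(v)=\frac1{4\pi}\int_0^{2\pi}\!\!\int_0^{2\pi}\rho(\gamma_v(s))\,\rho(\gamma_v(t))\,j_v(s,t)\,ds\,dt .
\]

\begin{lem}\label{volume}
$\displaystyle\int_{T^1M}I(v)\,dv=(\vol M)^2$.
\end{lem}

\begin{proof}
Let $\rho(x)>0$, and let $v\in T^1_xM$ have cut time $c$. If $x\in\cB$, then $c=\pi$. If $x\in M_+$, then $\rho\circ\gamma_v=0$ on $[c,\pi]$ by Lemma \ref{cut}. In both cases, polar coordinates at $x$ give
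\[
\vol M=\int_M\rho=\int_{T^1_xM}\int_0^\pi\rho(\gamma_v(t))\,j_v(0,t)\,dt\,dv .
\]
Replacing $v$ by $-v$ gives the same formula with $t\in[-\pi,0]$. Average the two formulas, multiply by $\rho(x)$ and integrate over $M$:
\[
(\vol M)^2=\frac12\int_{T^1M}\int_{-\pi}^{\pi}\rho(\gamma_v(0))\,\rho(\gamma_v(t))\,j_v(0,t)\,dt\,dv .
\]
Now replace $v$ by $\gamma_v'(s)$, which preserves $dv$, and average over $s\in[0,2\pi]$.
\end{proof}

\subsection{An inequality along each geodesic}

Put $\beta=\int_0^\pi\sin^mt\,dt$ and $\Delta=\{(s,t):0<s<t<\pi\}$. We need Kazdan's inequality \cite[Appendix E]{Bes} for functions that may be discontinuous, so we include its proof.

\begin{lem}[Kazdan]\label{kaz}
For every bounded measurable $u:(0,\pi)\to\R$,
\[
\iint_\Delta\left(\int_s^te^{u(s)+u(t)-2u(r)}\,\frac{\sin s\,\sin t}{\sin^2r}\,dr\right)^{m}ds\,dt\ \ge\ \frac{\pi\beta}2 .
\]
Equality implies that $u$ is constant almost everywhere.
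\end{lem}

\begin{proof}
On $(s,t)$, the measure $d\mu=\frac{\sin s\,\sin t}{\sin(t-s)\sin^2r}\,dr$ has mass one. Put $w(r)=u(s)+u(t)-2u(r)$. By Jensen's inequality and $e^x\ge1+x$, the integrand over $\Delta$ satisfies
\[
\sin^m(t-s)\Bigl(\int e^w\,d\mu\Bigr)^m\ge\sin^m(t-s)\Bigl(1+m\int w\,d\mu\Bigr),
\]
with equality only if $w=0$ almost everywhere on $(s,t)$. We have $\iint_\Delta\sin^m(t-s)=\pi\beta/2$. So both assertions follow once we show that the term linear in $w$ integrates to zero.

By Fubini's theorem, that integral equals
\[
m\int_0^\pi u(r)\Bigl(\beta-\frac{2\Gamma(r)}{\sin^2r}\Bigr)dr,\quad
\Gamma(r)=\int_0^r\!\!\int_r^\pi\sin^{m-1}(t-s)\sin s\,\sin t\,dt\,ds .
\]
Differentiating, and then substituting $t=s+\pi$ in the second integral below, we get
\begin{align*}
\frac{\Gamma'(r)}{\sin r}&=\int_r^\pi\sin^{m-1}(t-r)\sin t\,dt-\int_0^r\sin^{m-1}(r-s)\sin s\,ds\\
&=\int_r^{r+\pi}\sin^{m-1}(t-r)\sin t\,dt=\beta\cos r .
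\end{align*}
Hence $2\Gamma(r)=\beta\sin^2r$, as required.
\end{proof}

\begin{prop}\label{splice}
$I(v)\ge\beta$ for every $v\in T^1M$. If equality holds, then for almost every $t\in(0,2\pi)$ with $\rho(\gamma_v(t))>0$, all planes containing $\gamma_v'(t)$ have sectional curvature $1$.
\end{prop}

\begin{proof}
Since $I$ is invariant under the flow, we may assume that $\gamma=\gamma_v$ starts in $\cB$.

\emph{Step 1: a formula for $j_v$.} Let $A=A_0$, and let $C$ be the matrix solution with $C(0)=\mathrm{Id}$ and $C'(0)=0$. By (Z1), $A$ vanishes at $0$, $\pi$ and $2\pi$, so $A'$ is invertible at these times. Both halves of $\gamma$ are minimizing, so $A$ is invertible on $J=(0,\pi)\cup(\pi,2\pi)$.

On $J$ put $X=-A^{-1}C$. The Wronskian identities $A'^TA=A^TA'$ and $A'^TC-A^TC'=\mathrm{Id}$ give
\begin{equation}\label{Xp}
X'=(A^TA)^{-1},
\end{equation}
which is positive definite. For $s,t\in J$ we have
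\begin{equation}\label{As}
A_s(t)=A(t)\bigl(X(t)-X(s)\bigr)A(s)^T .
\end{equation}
Indeed, the right side equals $-(C(t)+A(t)X(s))A(s)^T$. This solves the Jacobi equation for all $t$, and by \eqref{Xp} it has the correct initial data at $t=s$. Therefore
\begin{equation}\label{j}
j_v(s,t)=\frac{|\det(X(t)-X(s))|}{\sqrt{\det X'(s)\,\det X'(t)}} .
\end{equation}

\emph{Step 2: splicing the two halves.} Let $T=\{t\in(0,\pi):\gamma(t)\in\cB\}$. For $t\in T$, (Z1) gives $A_t(t+\pi)=0$. By \eqref{As},
\begin{equation}\label{match}
X(t+\pi)=X(t)\qquad(t\in T).
\end{equation}
For $t\in(0,\pi)$ define
\[
X_*(t)=\begin{cases}X(t+\pi)&\text{if }\gamma(t)\in M_-,\\ X(t)&\text{otherwise.}\end{cases}
\]
The set $O=\{t\in(0,\pi):\gamma(t)\in M_-\}$ is open, and its boundary in $(0,\pi)$ lies in $T$. By \eqref{match}, $X_*-X$ is the indicator function of $O$ times a smooth function that vanishes on this boundary. So $X_*$ is locally Lipschitz.

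For almost every $t\in(0,\pi)$, and each $t'\in\{t,t+\pi\}$ with $\rho(\gamma(t'))>0$, we have
\begin{equation}\label{jet}
X(t')=X_*(t)\quad\text{and}\quad X'(t')=X_*'(t).
\end{equation}
For $t\notin T$ this holds because $M_\pm$ are open. On $T$, the functions $X_*$, $X$ and $X(\cdot+\pi)$ agree. So their derivatives agree at each non-isolated point of $T$ where $X_*$ is differentiable, and this is almost every point of $T$.

Split the square $[0,2\pi]^2$ into four squares of side $\pi$. By \eqref{rho}, \eqref{j} and \eqref{jet},
\begin{equation}\label{I}
I(v)=\frac2\pi\iint_\Delta\frac{\det(X_*(t)-X_*(s))}{\sqrt{\det X_*'(s)\,\det X_*'(t)}}\,ds\,dt .
\end{equation}
No absolute value is needed, because $X_*(t)-X_*(s)=\int_s^tX_*'$ is positive definite.

\emph{Step 3: the inequality.} Define $u$ almost everywhere by
\[
(\det X_*'(t))^{1/m}=e^{-2u(t)}/\sin^2t .
\]
The ratio $|\det A(t)|/|\sin t|^m$ is bounded above and away from zero on $J$, since $A'$ is invertible at the zeros of $A$. By \eqref{Xp} and \eqref{jet}, $u$ is bounded.

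Minkowski's determinant inequality gives
\begin{equation}\label{mink}
\Bigl(\det\int_s^tX_*'\Bigr)^{1/m}\ge\int_s^t(\det X_*')^{1/m}.
\end{equation}
Equality holds only if $X_*'$ is a scalar multiple of $\int_s^tX_*'$ almost everywhere on $(s,t)$. (To see this, normalize the integral to be $\mathrm{Id}$ and use $(\det)^{1/m}\le\operatorname{tr}/m$.) Inserting \eqref{mink} in \eqref{I} and applying Lemma \ref{kaz}, we obtain $I(v)\ge\beta$.

\emph{Step 4: equality.} If $I(v)=\beta$, then $u$ is constant almost everywhere, and \eqref{mink} is an equality for almost every $(s,t)$. So $\sin^2t\,X_*'(t)$ is almost everywhere equal to a constant matrix. By \eqref{Xp} and \eqref{jet}, there is a constant matrix $\Lambda$ such that $A^TA=\sin^2t\;\Lambda$ almost everywhere on
\[
W=\{t\in J:\rho(\gamma(t))>0\}.
\]
If two smooth functions agree almost everywhere on $W$, so do their derivatives. Since $A^TA'$ is symmetric, one differentiation gives $A'=\cot t\;A$ almost everywhere on $W$. A second gives $A''=-A$ there. As $A$ is invertible, the curvature operator in the Jacobi equation is the identity almost everywhere on $W$.
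\end{proof}

\subsection{Proofs of Theorems \ref{D} and \ref{A}}

\begin{proof}[Proof of Theorem \ref{D}]
Suppose there is no continuous odd map $\cB\to\Sp^{n-2}_0$. By Proposition \ref{sep}, $\hat U\ne U$ for all $U$, so the last two subsections apply. By Lemma \ref{volume} and Proposition \ref{splice},
\[
(\vol M)^2=\int_{T^1M}I\ \ge\ \beta\,\vol\Sp^{n-1}_0\cdot\vol M=\vol\Sp^n_0\cdot\vol M .
\]
By (Z2) this is an equality, so $I(v)=\beta$ for almost every $v$.

The same holds after exchanging $M_+$ and $M_-$, which replaces $\rho$ by $2-\rho$. At each point, at least one of $\rho$ and $2-\rho$ is positive. By Proposition \ref{splice}, for almost every $v$ and almost every $t$, the planes containing $\gamma_v'(t)$ have curvature $1$. By continuity, $g$ has constant curvature $1$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{A}]
Let $g$ be Zoll and not round, scaled so that its geodesics have length $2\pi$. Then $w_B\ge2\pi$, since $w_B$ is the length of a non-constant closed geodesic.

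By Theorem \ref{D} and the Tietze extension theorem, there is a continuous $h:M\to\R^{n-1}$ with $h(p)\ne h(\hat p)$ for all $p\in\cB$. The compact set $\{(x,y):h(x)=h(y)\}$ contains no pair at distance $\pi$, so the maximum of $d$ on it is less than $\pi$. The slicing $(M,\mathrm{id},h)$ then gives $2\cD_{n-1}<2\pi\le w_B$.
\end{proof}

\section{Examples}

The first example extends \cite[Theorem C]{AMM} to all dimensions. Compare also \cite[Corollary 0.3]{Cal}.

\begin{exam}\label{euclid}
Let $\Sigma\subset\R^n$ be a closed connected hypersurface bounding a region $\Omega$. Let $w(\Sigma)$ be the thickness of the thinnest slab containing $\Sigma$. Then
\[
2\operatorname{inrad}(\Omega)\le\cS(\Sigma)\le w(\Sigma).
\]
For the upper bound, apply Theorem \ref{climb} to the orthogonal projection onto a face of that slab. For the lower bound, apply Lemma \ref{anti} to the radial projection from the center of an inscribed ball.

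If $\Sigma$ is convex, apply Lemma \ref{anti} to the Gauss map instead. Points with opposite normals lie on parallel supporting hyperplanes, so $\cS(\Sigma)=w(\Sigma)$.
\end{exam}

The second example shows that the last assertion of Theorem \ref{A} needs the Zoll hypothesis in every dimension.

\begin{exam}\label{cyl}
Let $g=dt^2+f(t)^2g_{\Sp_0^{n-1}}$ be a smooth metric on $\Sp^n$ with $f\le1$, and with $f=1$ on an interval of length $\pi$. Let $\Sigma$ be the parallel at the midpoint of that interval. A path between antipodal points of $\Sigma$ has length at least $\pi$, whether or not it leaves the cylindrical part. By Lemma \ref{anti}, $\cS_g(\Sigma)\ge\pi$.

Let $O(n)$ act on $\Sp^n_0$ fixing the first coordinate, and let $F:\Sp^n_0\to\Sp^n$ be an equivariant homeomorphism. It sends each $c_y$ to a point or to a round circle in a parallel of radius at most $1$. So $w_B\le2\pi$. By Theorem \ref{A}, $w_B=2\cD_{n-1}=2\cS_g(\Sigma)=2\pi$, although $g$ is not round.
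\end{exam}

\end{document}
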